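\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\cdist}{\operatorname{cdist}}

\title{Metric Testing: A Short Proof of the Characterization\\ of One-Sided Testability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tan and Teske proved that an extendable family of matrices defined by a local predicate is one-sided testable exactly when it has packing amplification and completion stability. We give a proof of about one page. It identifies the two properties as the converses of two inequalities that hold for every matrix, and it handles adaptive testers by counting permutations, with no coupling and no canonical tester.

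We also give a short proof of their query bounds for general metrics. The main step is that, for entries in $[1,C]$, an $\ell_1$-nearest metric completion changes at most $2(C+1)$ entries per hole. This replaces an entropy argument and reduces the dependence on $C$ from factorial to linear.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Pcal=\{\Pcal_n\}$ be a family of distance matrices. An $n\times n$ input $D$ is \emph{$\epsilon$-far} from $\Pcal$ if it differs from each member of $\Pcal_n$ on more than $\epsilon n^2/2$ pairs. The family is \emph{one-sided testable} if, for each $\epsilon>0$, a number of queries independent of $n$ suffices to reject $\epsilon$-far inputs with probability $2/3$ while accepting members with probability $1$.

Ultrametrics, tree pseudometrics and Euclidean pseudometrics of fixed dimension are one-sided testable~\cite{PR,KS}, whereas general metrics are not~\cite{BKW,TT}. Tan and Teske~\cite{TT} recently explained the difference. They showed that, for families defined by a predicate on $k$ points, testability amounts to two combinatorial properties, packing amplification and completion stability. Their proof couples two sampling experiments, simulates the tester by a canonical one, and then relates three moduli through a repair inequality. This leads to the question:

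\begin{center}
\emph{How little is needed to prove the characterization?}
\end{center}

Two observations are enough.
\begin{itemize}
\item \emph{One parameter lies between distance and violation density.} Let $\tau(D)$ be the normalized number of pairs needed to meet all violations of $D$. For trivial reasons,
$$
\text{small distance to }\Pcal
\quad\Longrightarrow\quad
\text{small }\tau
\quad\Longrightarrow\quad
\text{small density of violations}.
$$
Completion stability reverses the first arrow, and packing amplification reverses the second. The whole chain can be reversed exactly when both arrows can.
\item \emph{A run can be replayed.} If a decision tree is run on a relabelled copy of $D$, the order in which it meets the points of $D$ determines the relabelling. Counting relabellings then shows that testability is the same as reversing the whole chain.
\end{itemize}

\subsection{Our results}

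Our main result is a short proof of the following theorem, in its full generality. The terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem~1.1 and Corollary~3.11]{TT}}]\label{thm:main}
Let $\Phi$ be a measurable local predicate whose family $\Pcal$ is extendable. Then these statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\Pcal$ is one-sided testable;
\item $\Phi$ is removable;
\item $\Phi$ has packing amplification and is completion stable.
\end{enumerate}
\end{theorem}

The entire proof is Section~\ref{sec:structure}, which relies on no outside result.

\paragraph{Quantitative bounds.}
The second theorem of~\cite{TT} concerns the query complexity of general metrics, and we simplify its proof as well. Put
\begin{equation}\label{eq:rate}
h=\max\{1,\epsilon n^2\},\qquad
g=\max\bigl\{h^{1/3},\ \min\{h,n\}^{1/2}\bigr\},\qquad
F(n,\epsilon)=\frac{n^2g}{h}.
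\end{equation}
As $\epsilon$ increases through the breakpoints $n^{-2}$, $n^{-1}$ and $n^{-1/2}$, this equals $n^2$, $n/\sqrt\epsilon$, $\sqrt n/\epsilon$ and $(n/\epsilon)^{2/3}$ in turn. It is therefore the rate function of~\cite{TT}.

\begin{theorem}[{\cite[Theorem~1.2]{TT}}]\label{thm:bounds}
Fix $C>2$, let $n$ be large, and let $0<\epsilon\le1/80$.
\begin{enumerate}[label=(\arabic*)]
\item On inputs with entries in $[1,C]$, nonadaptive $\epsilon$-testing of metrics takes $\Theta_C(F(n,\epsilon))$ queries, with either one-sided or two-sided error.
\item On the same inputs, adaptive two-sided $\epsilon$-testing takes $\Omega(\sqrt{n/\log n})$ queries.
\item On unrestricted nonnegative inputs, both lower bounds hold for metrics, for pseudometrics, and for $\delta$-hyperbolic metrics with any fixed $\delta>0$.
\end{enumerate}
\end{theorem}

The hardest step in the original proof is completion stability on $[1,C]$. It is obtained there from fractional packings of nonmetric cycles, maximum-entropy distributions and a cyclic entropy inequality, at a cost of $(\lceil C\rceil+1)!/24-1$ changes per hole. We show by a perturbation argument that an $\ell_1$-nearest metric makes at most $2(C+1)$ changes per hole (Theorem~\ref{thm:sparse}). This bound is smaller for every $C>4$, and it gives a tester with $O(C\cdot F(n,\epsilon))$ queries. Table~\ref{tab:compare} summarizes the changes.

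\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{TT} & Here\\
\hline
Theorem~\ref{thm:main}, (1)$\Rightarrow$(2) & coupling and canonical simulation & one injective map\\
Theorem~\ref{thm:main}, (2)$\Leftrightarrow$(3) & three moduli and a repair inequality & transitivity of one relation\\
\hline
Completion on $[1,C]$ & cycle packings and entropy & $\ell_1$ minimization and pivoting\\
Two-sided error & additive noise and a hybrid argument & one parity bit per triangle\\
Nonadaptive lower bound & three constructions & one construction\\
\hline
\end{tabular}
\caption{The first two rows make up Theorem~\ref{thm:main}. The others concern Theorem~\ref{thm:bounds}.}
\label{tab:compare}
\end{table}

\subsection{Related work, and comparison with our results}

Both theorems are due to Tan and Teske~\cite{TT}. From their proof of Theorem~\ref{thm:main} we keep the elementary counts: a maximal packing meets every violation, few pairs meet few $k$-sets, and edge-disjoint violations need distinct edits. The fact that a tester sees uniformly random points of a randomly relabelled input is due to Goldreich and Trevisan~\cite{GT}; Lemma~\ref{lem:replay} is a counting form of it. For graphs and finite relational structures, one-sided testability has been characterized by Alon and Shapira~\cite{AS} and by Carenini, Seth and Yoshida~\cite{CSY}. Those results do not cover real entries. We do not revisit the classification of particular families in~\cite[Table~1]{TT}, which is an application of Theorem~\ref{thm:main}.

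Nearest metrics in $\ell_1$ were studied in~\cite{BDST}, and repairs with few changes in~\cite{GJ}. The pivot step in Section~\ref{sec:completion} comes from Cohen-Addad, Fan, Lee and de Mesmay~\cite{CFLM}. They proved that it creates no new violation and used it to approximate the fewest changes within a factor $O(\log n)$. Charging the three sides of a triangle symmetrically goes back to Ailon, Charikar and Newman~\cite{ACN}. We bound how far an entry travels under pivoting, where~\cite{CFLM} bounds how often it moves, and we apply this to a small perturbation of an $\ell_1$ optimum. We are not aware of an earlier use of this argument.

In Section~\ref{sec:quantitative}, the quadratic weights, the counting of triangles through centers, and the two-level construction with its exposure argument are adapted from~\cite{TT}. The bound through triangles of the query graph appears already in~\cite{BKW}. The parity device is that of Alon, Kaufman, Krivelevich and Ron~\cite{AKKR}. Its use for metrics was suggested in~\cite{BKW}, and~\cite{TT} works with an approximate additive version.

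\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:structure} proves Theorem~\ref{thm:main}. The rest of the paper is needed only for Theorem~\ref{thm:bounds}: Section~\ref{sec:completion} treats completion on $[1,C]$, and Section~\ref{sec:quantitative} derives the query bounds.

\section{Preliminaries}\label{sec:prelim}

Our definitions are those of~\cite{TT}, with the moduli written out as quantifiers. Let $k\ge2$, let $\Lambda\subseteq\mathbb R_{\ge0}$ be nonempty, and let $\Dcal_n$ consist of the symmetric $n\times n$ matrices with zero diagonal and all other entries in $\Lambda$. We index entries by unordered pairs.

\subsection*{Local predicates and testability}

A \emph{local predicate} $\Phi$ is a property of $k$-point matrices that is invariant under relabelling. A \emph{violation} of $D$ is a $k$-set $S$ such that $D[S]$ fails $\Phi$. The family $\Pcal_n$ consists of the matrices in $\Dcal_n$ with no violation, and is assumed nonempty. There is nothing to test when $n<k$, so we always take $n\ge k$. We write
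\begin{itemize}
\item $\dist(D)$ for $2/n^2$ times the least number of pairs on which $D$ differs from a member of $\Pcal_n$;
\item $\viol(D)$ for the fraction of $k$-sets that are violations;
\item $\nu(D)$ for the size of a largest family of violations that is \emph{edge-disjoint}, meaning that no two members share a pair.
\end{itemize}

A $q$-query \emph{$\epsilon$-tester} is a random decision tree that reads at most $q$ entries and rejects each $D$ having $\dist(D)>\epsilon$ with probability at least $2/3$. It accepts each member of $\Pcal_n$ with probability $1$ if it is \emph{one-sided}, and with probability at least $2/3$ if it is \emph{two-sided}. It may be adaptive and may depend on $n$. The family $\Pcal$ is \emph{extendable} if, whenever $n\ge r\ge k$, each member of $\Pcal_r$ is a principal submatrix of a member of $\Pcal_n$.

\subsection*{The structural properties}

A \emph{partial matrix} $A$ has entries in $\Lambda$ except on some unspecified pairs, its \emph{holes}. It is \emph{locally consistent} if $\Phi$ holds on each $k$-set that contains no hole. Let $\cdist(A)$ be $2/n^2$ times the least number of specified pairs on which $A$ differs from a member of $\Pcal_n$.

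\begin{definition}
In each of the following, $\delta$ is independent of $n$.
\begin{enumerate}[label=(\arabic*)]
\item $\Phi$ is \emph{removable} if for each $\epsilon>0$ there is $\delta>0$ such that $\dist(D)>\epsilon$ implies $\viol(D)\ge\delta$.
\item $\Phi$ has \emph{packing amplification} if for each $\epsilon>0$ there is $\delta>0$ such that $\nu(D)\ge\epsilon n^2$ implies $\viol(D)\ge\delta$.
\item $\Phi$ is \emph{completion stable} if for each $\epsilon>0$ there is $\delta>0$ such that $\cdist(A)\le\epsilon$ for all locally consistent $A$ with at most $\delta n^2$ holes.
\end{enumerate}
\end{definition}

\section{The characterization: Proof of Theorem~\ref{thm:main}}\label{sec:structure}

We first show that statements (1) and (2) are equivalent (Theorem~\ref{thm:testing}), and then that (2) and (3) are (Theorem~\ref{thm:structure}). Together these give Theorem~\ref{thm:main}.

\subsection{Replaying a tester}

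For a permutation $\sigma$ of $[n]$, let $D^\sigma_{ij}=D_{\sigma(i)\sigma(j)}$. Fix $D$ and a deterministic decision tree $T$. Run $T$ on $D^\sigma$ and list the labels $\ell_1,\ldots,\ell_n$ in order of first appearance in a query. Break ties by size, and put the unused labels last, in increasing order. Set $\pi(\sigma)=(\sigma(\ell_1),\ldots,\sigma(\ell_n))$.

\begin{lemma}[Replay]\label{lem:replay}
The map $\pi$ is a bijection from the permutations of $[n]$ to the orderings of $[n]$.
\end{lemma}

\begin{proof}
We recover $\sigma$ from $\pi(\sigma)$ by running $T$ again. Each new label is sent to the next entry of $\pi(\sigma)$, so each answer can be read from $D$. At the end, the unused labels are sent to the remaining entries in order. Hence $\pi$ is injective, and both sets have size $n!$.
\end{proof}

\begin{theorem}[Testing and removal]\label{thm:testing}
If $\Phi$ is measurable and $\Pcal$ is extendable, then $\Pcal$ is one-sided testable if and only if $\Phi$ is removable.
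\end{theorem}

\begin{proof}
If $\Phi$ is removable, check $\lceil2/\delta\rceil$ independent random $k$-sets. Measurability makes this a legitimate tester, and it misses the violations of an $\epsilon$-far input with probability at most $e^{-2}$.

Conversely, take a one-sided $q$-query $\epsilon$-tester and an $\epsilon$-far input $D$. Put $r=\min\{n,2q+k\}$. For each $r$-set $U$ containing no violation, extend $D[U]$ to some $B_U\in\Pcal_n$. The finitely many matrices $B_U^\sigma$ all lie in $\Pcal_n$, and all the $D^\sigma$ are $\epsilon$-far. So some outcome of the coins gives a tree $T$ that accepts every $B_U^\sigma$ and rejects $D^\sigma$ for at least $2/3$ of the $\sigma$.

Let $U$ consist of the first $r$ entries of $\pi(\sigma)$. The run on $D^\sigma$ reads only entries of $D[U]$. If $U$ contains no violation, this is also the run on $B_U^\sigma$, so it accepts. By Lemma~\ref{lem:replay}, each $r$-set arises as $U$ equally often. Thus at least $2/3$ of all $r$-sets contain a violation, and a union bound gives
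$$
\viol(D)\ge\frac23\binom{2q+k}{k}^{-1}.
$$
This bound does not depend on $n$.
\end{proof}

\subsection{Reversing a chain}

A \emph{cover} of $D$ is a set $H$ of pairs such that each violation contains a pair from $H$. Let $\tau(D)$ be $2/n^2$ times the size of a smallest cover. For nonnegative parameters $f$ and $f'$, write $f\preceq f'$ if for each $\epsilon>0$ there is $\delta>0$ such that $f'(D)<\delta$ implies $f(D)\le\epsilon$, for all $n$ and $D$. This relation is transitive, and removability says that $\dist\preceq\viol$.

\begin{theorem}[Removal and structure]\label{thm:structure}
Any local predicate is removable if and only if it has packing amplification and is completion stable.
\end{theorem}

\begin{proof}
Put $K=\binom k2$. We check three facts.
\begin{enumerate}[label=(\alph*)]
\item \emph{Always $\viol\preceq\tau\preceq\dist$.} A pair lies in a fraction $K/\binom n2\le4K/n^2$ of the $k$-sets, so $\viol\le2K\tau$. The pairs changed by a repair form a cover, so $\tau\le\dist$.
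\item \emph{Packing amplification means $\tau\preceq\viol$.} By definition it means $\nu/n^2\preceq\viol$. A cover needs a separate pair for each member of an edge-disjoint family, and the pairs inside a largest such family form a cover. So $2\nu/n^2\le\tau\le2K\nu/n^2$.
\item \emph{Completion stability means $\dist\preceq\tau$.} The locally consistent partial matrices $A$ are exactly those obtained by erasing a cover $H$ from a full matrix $D$, and then
$$
\cdist(A)\le\dist(D)\le\cdist(A)+2|H|/n^2.
$$
The left inequality derives stability from $\dist\preceq\tau$. The right one, with $H$ a smallest cover, gives the converse.
\end{enumerate}
If $\dist\preceq\viol$, then (a) closes a cycle through all three parameters, so $\tau\preceq\viol$ and $\dist\preceq\tau$. Conversely, these two relations compose to $\dist\preceq\viol$.
\end{proof}

\section{Completion stability for bounded aspect ratio}\label{sec:completion}

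From now on $k=3$, and $\Phi$ is the triangle inequality. We first bound the cost of a repair in $\ell_1$ (Lemma~\ref{lem:pivot}). Applying that bound near an $\ell_1$ optimum then controls the number of changed entries (Theorem~\ref{thm:sparse}). For a given set $H$ of pairs, write $\|X\|=\sum_{e\notin H}|X_e|$.

\subsection{Repair in \texorpdfstring{$\ell_1$}{l1} via pivoting}

\begin{lemma}[Pivoting]\label{lem:pivot}
Let $M$ be a pseudometric, let $M_e\le X_e\le M_e+w$ for all pairs $e$, and let $H$ be a cover of $X$. Then some pseudometric $Y$ satisfies $\|Y-X\|\le2w|H|$.
\end{lemma}

\begin{proof}
To \emph{pivot} at a point $p$, put $f(u)=X_{pu}$ and move each entry $X_{uv}$ with $u,v\ne p$ to the nearest point of
$$
\bigl[\,|f(u)-f(v)|,\ f(u)+f(v)\,\bigr].
$$
Call the result $X'$. Every triangle through $p$ is valid in $X'$.

\emph{The hypotheses survive.} A lowered entry becomes $f(u)+f(v)\ge M_{uv}$, and a raised one becomes $|f(u)-f(v)|\le M_{uv}+w$. Also, no valid triangle becomes a violation. Indeed, suppose $X_{uv}\le X_{uz}+X_{zv}$ with $u,v,z\ne p$. If neither term on the right is lowered, then
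$$
X'_{uz}+X'_{zv}\ge\max\{X_{uv},|f(u)-f(v)|\}\ge X'_{uv}.
$$
If, say, $X_{uz}$ is lowered, then
$$
X'_{uz}+X'_{zv}\ge f(u)+f(z)+|f(z)-f(v)|\ge f(u)+f(v)\ge X'_{uv}.
$$

\emph{Choosing pivots.} Pivoting at any vertex of a violation moves the opposite side by the same amount, namely the excess of the longest side over the sum of the other two. At least one of the three sides lies in $H$. Summed over all possible pivots, the movement outside $H$ is therefore at most twice the movement in $H$. Points in no violation contribute nothing, so as long as there is a violation, this inequality holds for some single pivot lying in a violation. Pivot there, and repeat. A used pivot never lies in a violation again, so we reach a pseudometric $Y$ within $n$ steps.

\emph{Each entry travels at most $w$ in total.} After we pivot at $p$, the triangles through $p$ stay valid, so the entries at $p$ never move again. Hence, if this step raises $X_{uv}$, the new value is a lower bound on $X_{uv}$ from then on. If it lowers $X_{uv}$, the new value is an upper bound from then on. The open intervals swept out by $X_{uv}$ are thus disjoint, and they lie in $[M_{uv},M_{uv}+w]$.

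The total movement in $H$ is at most $w|H|$, so that outside $H$ is at most $2w|H|$.
\end{proof}

\subsection{Nearest metrics change few entries}

\begin{theorem}[Sparsity of $\ell_1$ optima]\label{thm:sparse}
Let $D$ have entries in $[1,C]$, and let $H$ be a cover of $D$. Let $B$ minimize $\|B-D\|$ over the compact set of metrics with entries in $[1,C]$. Then $B$ differs from $D$ on at most $2(C+1)|H|$ pairs outside $H$.
\end{theorem}

\begin{proof}
Replacing each off-diagonal entry $y$ of a pseudometric by $\min\{C,\max\{1,y\}\}$ gives a metric and moves no entry away from $D$. So $B$ is optimal among all pseudometrics. For small $\lambda>0$, define
$$
X=(1-\lambda)B+\lambda Z,
\qquad\text{where}\qquad
Z_e=
\begin{cases}
0,&D_e<B_e,\\
B_e,&D_e=B_e,\\
C+1,&D_e>B_e.
\end{cases}
$$
Let $s$ be the number of pairs outside $H$ with $B_e\ne D_e$. On each of them, passing from $B$ to $X$ moves the entry toward $D_e$ by at least $\lambda$, without overshooting if $\lambda$ is small. The other entries outside $H$ do not move. Hence $\|X-D\|\le\|B-D\|-\lambda s$.

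We claim that $H$ covers $X$. Take a triangle with sides $a,b,c\notin H$, so that $D_c\le D_a+D_b$. If $B_c<B_a+B_b$, then $X_c\le X_a+X_b$ for small $\lambda$. If $B_c=B_a+B_b$, it suffices to show $Z_c\le Z_a+Z_b$. This is clear when $Z_a$ or $Z_b$ equals $C+1$. Otherwise
$$
D_c\le D_a+D_b\le B_a+B_b=B_c.
$$
So either $Z_c=0$, or equality holds throughout and $Z=B$ on all three sides. This proves the claim.

Apply Lemma~\ref{lem:pivot} with $M=(1-\lambda)B$ and $w=\lambda(C+1)$. The resulting pseudometric $Y$ satisfies
$$
\|B-D\|\le\|Y-D\|\le\|B-D\|-\lambda s+2\lambda(C+1)|H|,
$$
and therefore $s\le2(C+1)|H|$.
\end{proof}

\begin{corollary}[Completion and repair on a bounded range]\label{cor:repair}
A locally consistent partial matrix with entries in $[1,C]$ and at most $\theta n^2$ holes has $\cdist\le4(C+1)\theta$. A full matrix $D$ with entries in $[1,C]$ can be turned into a metric with entries in $[1,C]$ by at most $(6C+9)\nu(D)$ changes.
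\end{corollary}

\begin{proof}
For the first statement, fill the holes with $1$ and let $H$ be the set of holes. For the second, let $H$ consist of the $3\nu(D)$ sides of a largest edge-disjoint family of violations, and count the changes in $H$ as well.
\end{proof}

\section{Query bounds: Proof of Theorem~\ref{thm:bounds}}\label{sec:quantitative}

We begin with the upper bound (Theorem~\ref{thm:upper}). We then reduce two-sided testing to the search for a hidden triangle (Lemma~\ref{lem:search}), and bound the cost of that search for nonadaptive and adaptive algorithms (Theorems~\ref{thm:nonadaptive} and~\ref{thm:adaptive}). Throughout, $h$, $g$ and $F=F(n,\epsilon)$ are as in~\eqref{eq:rate}.

\subsection{A tester for all proximity regimes}

\begin{theorem}[Upper bound]\label{thm:upper}
For $n\ge3$ and $0<\epsilon\le1$, metrics have a nonadaptive one-sided $\epsilon$-tester on inputs with entries in $[1,C]$ that makes $O(CF)$ queries.
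\end{theorem}

\begin{proof}
Put $L=12C+18$ and $m=\lceil h/L\rceil$. By Corollary~\ref{cor:repair}, an $\epsilon$-far input has $m$ edge-disjoint violations. We have $m\le h\le g^3$, and each point lies in at most $\min\{m,n\}\le g^2$ of them.

In one round, keep each point independently with probability $p=1/(2g)$, query all pairs of kept points, and reject if a violation appears. By the Bonferroni inequality, a round finds one of the $m$ violations with probability at least
$$
mp^3-\tfrac12m^2p^6-\tfrac32mg^2p^5\ge mp^3\bigl(1-\tfrac1{16}-\tfrac38\bigr)\ge\tfrac12mp^3.
$$
Use $\lceil4/(mp^3)\rceil\le5/(mp^3)$ independent rounds. They all fail with probability at most $e^{-2}<1/6$. Their expected number of queries is at most $5n^2/(2mp)\le5LF$. If the samples call for more than $30LF$ queries, accept without querying. By Markov's inequality, this adds at most $1/6$ to the error.
\end{proof}

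\subsection{From testing to search via parity}

\begin{definition}[Template]
A \emph{template} consists of disjoint sets $V_1,V_2,V_3\subseteq[n]$ and integer weights $W_e\in[-n^2,n^2]$ on the pairs joining different parts. Every triangle with one point in each part must have nonnegative total weight. Those of total weight zero are called \emph{tight}, and they must be edge-disjoint.
\end{definition}

Fix $C>2$ and $b\in(1,C/2)$, and fix $\eta>0$ with $\eta(n^2+1)<\min\{b-1,C-2b,b/6\}$. A template and a bit $\beta_e\in\{0,1\}$ for each pair define a matrix with entries in $[1,C]$:
$$
D_e=
\begin{cases}
b+\eta(\beta_e+W_e),&e\text{ joins }V_2\text{ to }V_1\cup V_3,\\
2b+\eta(\beta_e-W_e),&e\text{ joins }V_1\text{ to }V_3,\\
3b/2,&\text{otherwise}.
\end{cases}
$$
At $\eta=0$, every triangle inequality has slack at least $b/2$, except for $D_{xz}\le D_{xy}+D_{yz}$ with $(x,y,z)\in V_1\times V_2\times V_3$. So only these can fail, and for them
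$$
D_{xy}+D_{yz}-D_{xz}=\eta\,(W_{xy}+W_{yz}+W_{xz}+\beta_{xy}+\beta_{yz}-\beta_{xz}).
$$
Hence the violations of $D$ are exactly the tight triangles with $(\beta_{xy},\beta_{yz},\beta_{xz})=(0,0,1)$.

Now take a random template together with a family $\Hcal$ of $m$ of its tight triangles. The \emph{yes-input} uses bits that are uniform subject to having even sum on every tight triangle. The \emph{no-input} imposes this condition only on the tight triangles outside $\Hcal$.

\begin{lemma}[Search]\label{lem:search}
Let $m\ge\max\{10^4,\frac92\epsilon n^2\}$. Consider a two-sided $\epsilon$-tester for any family that contains the yes-inputs and whose members obey the triangle inequality. On the no-input, it queries all three sides of some member of $\Hcal$ with probability at least $1/4$.
\end{lemma}

\begin{proof}
The number of violations of the no-input is binomial with parameters $m$ and $1/8$. By Chebyshev's inequality, it is at most $m/9$ with probability at most $567/m<1/12$. Otherwise there are more than $\epsilon n^2/2$ edge-disjoint violations, and the input is $\epsilon$-far. So the acceptance probabilities on the two inputs differ by at least $2/3-(1/3+1/12)=1/4$.

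Fix the template, $\Hcal$ and the coins. Any two bits of a uniformly random triple with even sum are independent and uniform. Therefore each run that does not query all three sides of a member of $\Hcal$ is equally likely on the two inputs. The remaining runs have the same total probability on both, and this probability bounds the difference in acceptance.
\end{proof}

Since $(0,0,1)$ has odd sum, every yes-input is a metric, and the lemma applies to metrics.

For odd $t$, let $I_t$ be the set of $t$ integers of absolute value less than $t/2$. The \emph{basic template} has three copies of $I_t$ as its parts. For $x\in V_i$ and $y\in V_{i+1}$, with indices modulo $3$, the pair $xy$ has weight $\phi(x,y)=x^2+2xy$. Then $|\phi|\le3t^2/4$, and the triangle $(x,y,z)$ has total weight $(x+y+z)^2$. So the tight triangles are the zero-sum triples, and they are edge-disjoint. Each $y\in V_2$ lies in $t-|y|>t/2$ of them, which gives $(3t^2+1)/4$ in all.

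\subsection{The nonadaptive lower bound}

\begin{theorem}[Nonadaptive testers]\label{thm:nonadaptive}
For $C>2$, large $n$ and $0<\epsilon\le1/80$, a nonadaptive two-sided $\epsilon$-tester for metrics on $[1,C]$ makes $\Omega(F)$ queries.
\end{theorem}

\begin{proof}
Let $t$ be the largest odd integer not exceeding $n/3$, and let $m=\lceil\max\{10^4,\frac92\epsilon n^2\}\rceil$. Then $h\le m\le10^4h$, and $m\le3t^2/4$ for large $n$. Sort the tight triangles of the basic template by their point in $V_2$, which we call the \emph{center}, and let $\Hcal$ consist of the first $m$. Put $\Delta=\min\{m,t\}$. At most $1+2m/t\le3m/\Delta$ centers are used, each by at most $\Delta$ members. Place the template in $[n]$ by a uniformly random injection.

Fix the coins of a $q$-query tester. In its query graph, let $d_v$ be the degree of $v$ and let $r_v$ be the number of triangles at $v$. Then $r_v\le\min\{d_v^2,q\}\le d_v\sqrt q$. Given that a center lands on $v$, the probability that one of its members of $\Hcal$ is fully queried is at most
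$$
\min\Bigl\{1,\ \Delta r_v\Big/\tbinom{n-1}2\Bigr\}
\le\min\Bigl\{1,\frac{3\Delta r_v}{n^2}\Bigr\}
\le\frac{3\Delta d_v}{n}\min\Bigl\{\frac1{\sqrt\Delta},\frac{\sqrt q}n\Bigr\},
$$
where we used $\min\{1,x\}\le\sqrt x$ for the first term. Average over $v$ using $\sum_vd_v\le2q$, and sum over the centers. Lemma~\ref{lem:search} then gives
$$
\frac14\le\frac{18mq}{n^2}\min\Bigl\{\frac1{\sqrt\Delta},\frac{\sqrt q}n\Bigr\}.
$$
As $m=O(h)$ and $\Delta\ge\min\{h,n\}/4$, we get both $q=\Omega(n^2\min\{h,n\}^{1/2}/h)$ and $q=\Omega(n^2h^{1/3}/h)$.
\end{proof}

\subsection{The adaptive lower bound}

\begin{theorem}[Adaptive testers]\label{thm:adaptive}
For $C>2$, large $n$ and $0<\epsilon\le1/80$, a two-sided $\epsilon$-tester for metrics on $[1,C]$ makes $\Omega(\sqrt{n/\log n})$ queries.
\end{theorem}

\begin{proof}
Put $R=\lceil\log_2n\rceil$. Let $s$ be the largest odd integer not exceeding $\frac1{10}\sqrt{n/R^3}$, and let $t$ be the largest odd integer not exceeding $n/(3s)$. We rule out testers with $q=\lfloor sR/4\rfloor=\Theta(\sqrt{n/\log n})$ queries.

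\emph{The template.} Each part consists of $s$ \emph{cells} of $t$ points, indexed by $I_s$. A \emph{context} is a triple of cells, one from each part, whose indices sum to zero. Two cells share at most one context. For each context and each of its cells, independently choose a uniform bijection from the cell to $I_t$. Its values are the \emph{coordinates} of the points in that context. For $u\in V_i$ and $v\in V_{i+1}$ in cells with indices $x$ and $y$, set
$$
W_{uv}=3t^2\phi(x,y)+\phi(x',y').
$$
Here $x',y'$ are the coordinates of $u,v$ in the context shared by their cells, and the second term is omitted if there is no such context. Note that $|W_{uv}|\le n^2$.

A triangle across the three parts whose cells do not form a context has weight at least $3t^2-9t^2/4>0$. Within a context, the weight is the squared sum of the three coordinates. So this is a template, with at least $\frac9{16}s^2t^2=(\frac1{16}-o(1))n^2>\frac92\epsilon n^2$ tight triangles. Let $\Hcal$ contain all of them, so that the bits of the no-input $D$ are uniform and independent of the template. We give the tester $D^\sigma$ for a uniform permutation $\sigma$.

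\emph{Each cell is touched rarely.} Fix $D$ and the coins. By Lemma~\ref{lem:replay}, the points touched by the tester lie in a uniformly random $2q$-set. Some cell contains $R$ points of this set with probability at most
$$
3s\binom{2q}R\Bigl(\frac tn\Bigr)^R\le3s\Bigl(\frac{2eqt}{Rn}\Bigr)^R\le3s\,2^{-R}=o(1).
$$

\emph{The coordinates stay hidden.} Now fix $\sigma$, the bits and the coins instead. Stop the tester just before it touches an $R$-th point in any cell. When it queries a pair whose cells share a context, reveal the coordinates of the two points in that context, one at a time. The revealed coordinates determine all answers. So, given the past, each new coordinate is uniform over at least $t-R$ unused values. At most $R^2$ values complete a zero-sum triple with coordinates already revealed in the same context, and a tight triangle can be fully queried only if this happens. There are at most $2q$ revelations, and $t-R\ge n/(4s)$ for large $n$. The stopped tester therefore succeeds with probability at most
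$$
\frac{2qR^2}{t-R}\le\frac{2s^2R^3}n\le\frac1{50}.
$$
The two bounds add up to less than $1/4$, contradicting Lemma~\ref{lem:search}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Theorems~\ref{thm:upper} and~\ref{thm:nonadaptive} give (1), and Theorem~\ref{thm:adaptive} gives (2). For (3), take $C=3$. Lemma~\ref{lem:search} applies as stated to unrestricted metrics and pseudometrics, so both lower bounds carry over. A metric $d$ is $\delta$-hyperbolic if
$$
d_{uv}+d_{xy}\le\max\{d_{ux}+d_{vy},\ d_{uy}+d_{vx}\}+2\delta
$$
for all points $u,v,x,y$. This holds whenever all entries are at most $\delta$. Multiplying our inputs by $\delta/3$ therefore makes the yes-inputs $\delta$-hyperbolic and preserves the violations of the no-inputs, so the same proofs apply.
\end{proof}

\end{document}
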